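\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\K}{\mathbb K}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\title{A short proof of the Frobenius relations\\ in brane topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wakatsuki's theorem that the brane product and coproduct of a $k$-connected space with finite dimensional rational homotopy are associative, commutative and Frobenius compatible. We regard $M\to M^{S^n}$ as the diagonal of a fibration and reduce the effect of a reflection on its shriek map to the Koszul sign rule. No formula for a shriek map is needed. The proof also shows that, in characteristic zero, the loop product and coproduct of every simply connected Gorenstein space of finite type are commutative.
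\end{abstract}

\section{Introduction}

String topology began with the product of Chas and Sullivan \cite{CS} on the homology of the free loop space of a manifold, which Cohen and Godin \cite{CG} made part of a Frobenius algebra without counit. F\'elix and Thomas \cite{FT} replaced the manifold by a Gorenstein space, and Naito \cite{Naito} proved that the resulting operations are rationally associative and Frobenius compatible. For maps from higher dimensional spheres, the product is due to Sullivan and Voronov \cite[Part I, Chapter 5]{CHV} and the coproduct to Wakatsuki \cite{W}.

Let us recall the shape of these operations. Fix a field $\K$ of characteristic zero and an integer $k\geq1$. For $k$-manifolds $S$ and $T$ and a space $M$ there are two pullback squares
\begin{equation}\label{eq:intro}
\vcenter{\xymatrix{
M^{S\#T}\ar[d] & M^S\times_MM^T\ar[l]_-{\comp}\ar[r]^-{\incl}\ar[d] & M^S\times M^T\ar[d]\\
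M^{S^{k-1}} & M\ar[l]_-{c}\ar[r]^-{\Delta} & M\times M,
}}
\end{equation}
where $c$ is the inclusion of the constant maps. Suppose that $M$ is $k$-connected and that $\pi_*(M)\otimes\K$ is finite dimensional. Then $M$ and $\Omega^{k-1}M$ are Gorenstein, say of dimensions $m$ and $\bar m$, and $\Delta$ and $c$ have shriek maps of these degrees. Lifting them to the top row gives $\mu^\vee=\incl_!\circ\comp^*$ and $\delta^\vee=\comp_!\circ\incl^*$ in cohomology. These are the duals of the \emph{brane product} $\mu$ and the \emph{brane coproduct} $\delta$. Our purpose is to reprove the following result.

\begin{theorem}[{\cite[Theorem 1.5]{W}}]\label{thm:main}
For a $k$-connected space $M$ with finite dimensional $\pi_*(M)\otimes\K$, and for arbitrary $k$-manifolds as sources,
\begin{enumerate}
\item[\rm(1)] $\mu$ is associative and commutative, with the sign $(-1)^m$;
\item[\rm(2)] $\delta$ is associative and commutative, with the sign $(-1)^{\bar m}$;
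\item[\rm(3)] $\mu$ and $\delta$ are Frobenius compatible, with the sign $(-1)^{m\bar m}$.
\end{enumerate}
Consequently $\mathbb H_*(M^{S^k})=H_{*+m}(M^{S^k})$ is a commutative and cocommutative Frobenius algebra without unit or counit.
\end{theorem}

The hard part is the commutativity. It requires the sign by which a reflection acts on the shriek maps of $\Delta$ and $c$. In \cite{W} this sign is found by two separate computations. For $\Delta$, they use the existence of semi-pure Sullivan models and an explicit cocycle for the shriek map, both from \cite{W16}. For $c$ with $k\geq2$, they use explicit models of $M^{S^{k-1}}$ and $M^{D^k}$, a spectral sequence, and a calculation on each generator.

We replace both computations by one formal argument. Cutting $S^n$ into hemispheres exhibits $M\to M^{S^n}$ as the diagonal of the fibration $M^{D^n}\to M^{S^{n-1}}$, and the reflection as the exchange of two factors. Over a point of the base, the shriek map becomes a shriek map $v$ for the ordinary diagonal of $\Omega^nM$. One application of the Koszul rule gives
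\[
v\circ\omega=(-1)^d\,\omega\otimes\omega,
\]
where $\omega$ generates $\Ext_{C^*(\Omega^nM)}(\K,C^*(\Omega^nM))$ and has degree $d$. The exchange multiplies the right side by $(-1)^d$, and this is the required sign. The cases $n=0$ and $n=k-1$ give $\Delta$ and $c$. The associativity and Frobenius relations are all cases of one further statement: operations performed at disjoint places commute in the graded sense.

Since no generators are counted, the argument proves more.

\begin{theorem}\label{thm:general}
Let $M$ be $k$-connected with cohomology of finite type. Then {\rm(1)} holds if $M$ is Gorenstein, {\rm(2)} holds if $\Omega^{k-1}M$ is Gorenstein, and {\rm(3)} holds if both are.
\end{theorem}

The closest earlier argument is that of Kuribayashi, Menichi and Naito \cite[Proposition 2.7]{KMN}. They prove that the loop product of a Poincar\'e duality space is commutative by transposing the square of the orientation class. We adapt their idea by passing to a fibre and working in $\Ext$; cohomology would not suffice, since $\omega$ may induce the zero map there. The existence and uniqueness of the shriek map (Proposition~\ref{prop:fibre}) is the filtration argument of \cite[Theorem 12]{FT} and \cite[Theorem 3.1]{W}, cut down to the one degree that is needed. That the signs in the associativity and Frobenius relations come from interchanging two shriek maps is already seen in \cite{Naito,W}. Gluing mapping spaces by derived tensor products is standard; see for instance \cite{GTZ}. From \cite{W} we use only definitions.

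Section~\ref{sec:background} states the classical results that we quote, and Section~\ref{sec:def} defines the operations. Their definition rests on an algebraic statement, Theorem~\ref{thm:diagonal}, which is applied to spaces in Section~\ref{sec:model}. Theorems~\ref{thm:main} and~\ref{thm:general} are made precise and proved in Section~\ref{sec:relations}. The proof of Theorem~\ref{thm:diagonal} is deferred to Section~\ref{sec:diagonal}.

\tableofcontents

\section{Shriek maps after F\'elix and Thomas}\label{sec:background}

Spaces are compactly generated, and a space has \emph{finite type} if its cohomology over $\K$ does. We write $C^*(X)$ for the commutative dga of polynomial forms on $X$ over $\K$. It is naturally quasi-isomorphic to the singular cochain algebra \cite[Corollary 10.10]{FHT01}, so either may be used to define the operations.

For a commutative dga $R$, an element of $\Ext^d_R(N,N')$ is a morphism $N\to N'$ of degree $d$ in the derived category of $R$-modules. It is represented by a semifree resolution $P\to N$ and a cocycle $P\to N'$; see \cite[Section 6]{FHT01}. The Koszul rule
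\begin{equation}\label{eq:koszul}
\alpha\otimes\beta=(\alpha\otimes1)(1\otimes\beta)=(-1)^{|\alpha||\beta|}(1\otimes\beta)(\alpha\otimes1)
\end{equation}
holds for cocycles, and hence for derived tensor products of such morphisms.

\begin{definition}[\cite{FHT88}]
An augmented dga $F$ is \emph{Gorenstein of dimension $d$} if $\Ext_F(\K,F)$ is one-dimensional and lies in degree $d$. A path connected space $X$ is called so if $C^*(X)$ is.
\end{definition}

If $F$ has finite type and $F^\vee$ is its graded dual, then for every $F$-module $Q$
\begin{equation}\label{eq:dual}
\Hom_F(Q,F)=(Q\otimes_FF^\vee)^\vee .
\end{equation}
Thus $\Ext_F(\K,F)$ is dual to $\Tor_F(\K,F^\vee)$, which commutes with field extensions. The next result, usually stated over $\mathbb Q$, therefore holds over $\K$.

\begin{proposition}[{\cite[Propositions 3.4 and 5.2]{FHT88}}]\label{prop:gor}
A simply connected space $X$ with finite dimensional $\pi_*(X)\otimes\K$ is Gorenstein, and its dimension has the parity of $\dim\pi_*(X)\otimes\K$.
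\end{proposition}

\begin{theorem}[Eilenberg--Moore; {\cite[Theorem 15.3, Proposition 15.8]{FHT01}}]\label{thm:EM}
Let $Y'\to Y$ be a map of simply connected spaces of finite type, let $E\to Y$ be a fibration, and put $E'=Y'\times_YE$. Multiplication of forms induces a quasi-isomorphism
\[
C^*(Y')\Lotimes_{C^*(Y)}C^*(E)\longrightarrow C^*(E').
\]
\end{theorem}

A disconnected $E$ is handled componentwise, since $C^*(Y')$ has a nonnegatively graded resolution with finitely many generators in each degree.

In this situation let $q\colon E'\to E$ be the projection. Following \cite{FT}, the \emph{lift} of a class $u\in\Ext^d_{C^*(Y)}(C^*(Y'),C^*(Y))$ is the map
\begin{equation}\label{eq:lift}
q_!\colon H^*(E')\cong\Tor_{C^*(Y)}(C^*(Y'),C^*(E))\xrightarrow{\Tor(u,1)}H^{*+d}(E).
\end{equation}

\section{Definition of the operations at a neck}\label{sec:def}

Let $R\to A$ be a map of commutative dgas and $t$ an involution of $R$ over $A$. Write $t^*N$ for the module $N$ with $R$ acting through $t$. Then $t$ acts on $\Ext_R(A,R)$ by sending $u$ to
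\[
u^t\colon A=t^*A\xrightarrow{t^*u}t^*R\xrightarrow{t}R .
\]
If $f\colon P\to R$ represents $u$, then $t\circ f\colon t^*P\to R$ represents $u^t$.

\begin{theorem}\label{thm:diagonal}
Let $B\to A=B\otimes F$ be a relative Sullivan algebra such that $A$ has finite type, $A^0=\K$ and $A^1=0$. Suppose that the fibre $F=\K\otimes_BA$ is Gorenstein of dimension $d$. Let $R=A\otimes_BA$ act on $A$ by multiplication, and let $t$ exchange the factors of $R$. Then $\Ext^d_R(A,R)$ is one-dimensional, and $t$ acts on it by $(-1)^d$.
\end{theorem}

On each sphere, let $\rho$ be the reflection in the last coordinate. On $S^0=\{\pm1\}$ it exchanges the two points.

\begin{corollary}\label{cor:sphere}
Let $n\geq0$ and let $M$ be $(n+1)$-connected of finite type, with $\Omega^nM$ Gorenstein of dimension $d$. Regard $C^*(M)$ as a module through $c\colon M\to M^{S^n}$. Then
\[
\Ext^d_{C^*(M^{S^n})}\bigl(C^*(M),C^*(M^{S^n})\bigr)
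\]
is one-dimensional, and $\rho$ acts on it by $(-1)^d$.
\end{corollary}

Now let $M$ be $k$-connected of finite type. Whenever the product occurs, we assume that $M$ is Gorenstein of dimension $m$. Whenever the coproduct occurs, we assume that $\Omega^{k-1}M$ is Gorenstein of dimension $\bar m$. By Proposition~\ref{prop:gor}, both assumptions hold in Theorem~\ref{thm:main}. Fix generators $\Delta_!$ and $c_!$ of the groups in Corollary~\ref{cor:sphere} for $n=0$ and $n=k-1$, respectively.

Put $Z=S^{k-1}\times S^0$. We consider three quotients of $Z$: the two factors $S^{k-1}$ and $S^0$, kept distinct even when $k=1$, and the point $\pt$.

\begin{definition}
A \emph{neck} of a space $X$ is a closed cofibration $e\colon Z\to X$. For each of the three quotients $W$ of $Z$, put $X_W=X\cup_ZW$.
\end{definition}

A neck gives pullback squares
\[
\xymatrix{
M^{X_{S^{k-1}}}\ar[d] & M^{X_{\pt}}\ar[l]_-{\comp}\ar[r]^-{\incl}\ar[d] & M^{X_{S^0}}\ar[d]\\
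M^{S^{k-1}} & M\ar[l]_-{c}\ar[r]^-{\Delta} & M^{S^0}.
}
\]
The vertical maps are fibrations, and the bottom spaces are simply connected of finite type. So \eqref{eq:lift} lifts $\Delta_!$ and $c_!$, and we set
\[
\mu^\vee_e=\incl_!\circ\comp^*,\qquad \delta^\vee_e=\comp_!\circ\incl^* .
\]

To recover the operations of \cite{W}, take disjoint collared disks $i,j\colon D^k\to Y$ in a space $Y$. Let $X$ be the complement of their interiors, with the neck
\[
e_{ij}(x,1)=i(x),\qquad e_{ij}(x,-1)=j(\rho x).
\]
Then $X_{S^0}\cong Y$, and $X_{S^{k-1}}$ is the connected sum along $i$ and $j$. For $Y=S\amalg T$, with one disk in each manifold, the diagram is \eqref{eq:intro} and we obtain the $(S,T)$-operations $\mu^\vee_{S,T}$ and $\delta^\vee_{S,T}$. For general $Y$ we obtain the $(Y,i,j)$-operations of \cite[Section 4]{W}.

\section{Construction of a symmetric model and proof of Corollary~\ref{cor:sphere}}\label{sec:model}

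\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Consider the fibration $\Omega^nM\to M^{D^n}\to M^{S^{n-1}}$, whose base is a point if $n=0$. All three spaces are simply connected of finite type. Choose a minimal model $B$ of the base, and extend it to a minimal relative Sullivan model $\varphi\colon A=B\otimes F\to C^*(M^{D^n})$. By Theorem~\ref{thm:EM}, $F$ is the minimal model of $\Omega^nM$. Hence $B\to A$ satisfies the hypotheses of Theorem~\ref{thm:diagonal}.

Let $r_\pm\colon M^{S^n}\to M^{D^n}$ be the restrictions to the two hemispheres, each identified with $D^n$ by forgetting the last coordinate. They exhibit $M^{S^n}$ as $M^{D^n}\times_{M^{S^{n-1}}}M^{D^n}$. By Theorem~\ref{thm:EM}, the dga map
\[
\psi\colon A\otimes_BA\to C^*(M^{S^n}),\qquad a\otimes a'\mapsto r_+^*\varphi(a)\cdot r_-^*\varphi(a'),
\]
is a quasi-isomorphism. The reflection exchanges $r_+$ and $r_-$, so $\psi$ intertwines $t$ with the action of $\rho$. Moreover $r_+c=r_-c$ is a homotopy equivalence, and
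\[
c^*\psi(a\otimes a')=(r_+c)^*\varphi(aa').
\]
Thus $c^*$ is equivariantly quasi-isomorphic to the multiplication $A\otimes_BA\to A$, and Theorem~\ref{thm:diagonal} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:relations}

We begin with the precise statements. Let $e$ and $e'$ be disjoint necks of $X$, that is, let $(e,e')\colon Z\amalg Z\to X$ be a closed cofibration. Each is still a neck after the other has been collapsed, and we write $X_{W,W'}$ for the result of collapsing both. We shall prove
\begin{equation}\label{eq:interchange}
\alpha^\vee_e\circ\beta^\vee_{e'}=(-1)^{|\alpha||\beta|}\,\beta^\vee_{e'}\circ\alpha^\vee_e
\qquad\text{for }\alpha,\beta\in\{\mu,\delta\}.
\end{equation}
Take for $e$ and $e'$ the first and second neck of $S\#T\#U$. Then the cases $(\mu,\mu)$ and $(\delta,\delta)$ are the two associativity laws. The case $(\delta,\mu)$ is the Frobenius compatibility, an identity of maps
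\[
H^*(M^S\times M^{T\#U})\to H^*(M^{S\#T}\times M^U),
\]
and $(\mu,\delta)$ is its mirror image.

For a single neck $e$, put $\bar e=e\circ(\rho\times\rho)$. We shall also prove
\begin{equation}\label{eq:reverse}
\mu^\vee_{\bar e}=(-1)^m\mu^\vee_e,\qquad \delta^\vee_{\bar e}=(-1)^{\bar m}\delta^\vee_e .
\end{equation}
Since $\bar e_{ij}=e_{ji}$, these are the commutativity laws
\[
\tau_\times^*\mu^\vee_{T,S}=(-1)^m\mu^\vee_{S,T}\tau_\#^*,\qquad
\tau_\#^*\delta^\vee_{T,S}=(-1)^{\bar m}\delta^\vee_{S,T}\tau_\times^*,
\]
where $\tau_\times$ and $\tau_\#$ come from the identifications $S\amalg T=T\amalg S$ and $S\#T=T\#S$. So \eqref{eq:interchange} and \eqref{eq:reverse} contain the five diagrams (7.1)--(7.5) of \cite{W}, together with their $(Y,i,j)$-versions.

Abbreviate $C_W=C^*(M^W)$. For a module $L$ over $C_Z\otimes C_Z$, put
\[
\Phi(L)=\Tor_{C_Z\otimes C_Z}(L,C^*(M^X)).
\]

\begin{proposition}\label{prop:local}
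There are isomorphisms $\Phi(C_W\otimes C_{W'})\cong H^*(M^{X_{W,W'}})$ under which
\begin{align*}
\mu^\vee_e&=\Phi(\Delta_!c^*\otimes1), & \delta^\vee_e&=\Phi(c_!\Delta^*\otimes1),\\
\mu^\vee_{e'}&=\Phi(1\otimes\Delta_!c^*), & \delta^\vee_{e'}&=\Phi(1\otimes c_!\Delta^*).
\end{align*}
Here $\Delta_!c^*$ and $c_!\Delta^*$ are composites in the derived category of $C_Z$-modules.
\end{proposition}

\begin{proof}
Choose a semifree resolution $N\to C^*(M^X)$ over $C_Z\otimes C_Z$. The space $M^{X_{W,W'}}$ is the pullback of the fibration $M^X\to M^Z\times M^Z$ to $M^W\times M^{W'}$. By the K\"unneth theorem and Theorem~\ref{thm:EM}, multiplication of forms is a quasi-isomorphism
\begin{equation}\label{eq:mult}
N_{W,W'}:=(C_W\otimes C_{W'})\otimes_{C_Z\otimes C_Z}N\longrightarrow C^*(M^{X_{W,W'}}).
\end{equation}
It is natural in $W$, so $\comp^*$ and $\incl^*$ at $e$ are $\Phi(c^*\otimes1)$ and $\Phi(\Delta^*\otimes1)$.

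The module $N_{W,W'}$ is semifree over $C_W\otimes C_{W'}$, hence over $C_W$. It therefore computes the Tor in \eqref{eq:lift} for the neck $e$. For every $C_W$-module $L$ we have, naturally in $L$,
\[
L\otimes_{C_W}N_{W,W'}=(L\otimes C_{W'})\otimes_{C_Z\otimes C_Z}N .
\]
For $L=C_{\pt}$ this turns the Eilenberg--Moore map into the map \eqref{eq:mult} for $(\pt,W')$, since both multiply the same forms. So $\comp_!$ and $\incl_!$ at $e$ are $\Phi(c_!\otimes1)$ and $\Phi(\Delta_!\otimes1)$.

At $e'$ the argument is the same, except that $L$ is moved past $C_W$ with the Koszul sign. This respects \eqref{eq:mult} because forms are graded commutative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Equation \eqref{eq:interchange} follows from Proposition~\ref{prop:local} by applying $\Phi$ to \eqref{eq:koszul}.

For \eqref{eq:reverse}, note that replacing $e$ by $\bar e$ changes neither the quotient spaces $X_W$ nor the maps $\comp$ and $\incl$. For $W=S^0$ or $S^{k-1}$, it only composes the fibration $M^{X_W}\to M^W$ with the action of $\rho$. Let $t$ be the induced involution of $C_W$, let $L=C^*(M^{X_W})$, and let $f\colon P\to C_W$ represent the shriek class $u$. The lift of $u$ for $\bar e$ is induced by
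\[
P\otimes_{C_W}t^*L=t^*P\otimes_{C_W}L\longrightarrow L,\qquad p\otimes y\mapsto t(f(p))\,y .
\]
The two descriptions of the source have the same Eilenberg--Moore map. Hence this is the lift of $u^t$ for $e$. Corollary~\ref{cor:sphere} now gives \eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1)--(3) follow from Theorem~\ref{thm:general} and Proposition~\ref{prop:gor}. It remains to check that the shift removes the signs.

Take $S=T=U=S^k$ with oriented round disks, and identify all connected sums with $S^k$, preserving orientation. The choices do not matter and $\tau_\#^*=1$, because a self-map of $S^k$ of degree one is homotopic to the identity. The space $M^{S^k}$ has finite type by the fibration $\Omega^kM\to M^{S^k}\to M$. A sphere that does not meet a given neck splits off from \eqref{eq:lift} as a K\"unneth factor. With $\tau$ the graded transposition, the duals of \eqref{eq:interchange} and \eqref{eq:reverse} are therefore
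\begin{gather*}
\mu(\mu\otimes1)=(-1)^m\mu(1\otimes\mu),\qquad \mu\tau=(-1)^m\mu,\\
(\delta\otimes1)\delta=(-1)^{\bar m}(1\otimes\delta)\delta,\qquad \tau\delta=(-1)^{\bar m}\delta,\\
(1\otimes\mu)(\delta\otimes1)=(-1)^{m\bar m}\delta\mu=(\mu\otimes1)(1\otimes\delta).
\end{gather*}
By Proposition~\ref{prop:gor}, $m$ and $\bar m$ have the same parity, so every sign here equals $\epsilon=(-1)^m$. Let $s\colon H_*(M^{S^k})\to\mathbb H_*(M^{S^k})$ be the shift, of degree $-m$. The shifted operations are defined by $\tilde\mu s^{\otimes2}=s\mu$ and $\tilde\delta s=s^{\otimes2}\delta$, and both have even degree. The Koszul rule gives $\tau s^{\otimes2}=\epsilon s^{\otimes2}\tau$ and
\begin{align*}
(\tilde\mu\otimes1)s^{\otimes3}&=\epsilon s^{\otimes2}(\mu\otimes1), &
(1\otimes\tilde\mu)s^{\otimes3}&=s^{\otimes2}(1\otimes\mu),\\
(\tilde\delta\otimes1)s^{\otimes2}&=\epsilon s^{\otimes3}(\delta\otimes1), &
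(1\otimes\tilde\delta)s^{\otimes2}&=s^{\otimes3}(1\otimes\delta).
\end{align*}
Hence $\tilde\mu$ and $\tilde\delta$ satisfy all the relations without signs.
\end{proof}

\section{Proof of Theorem~\ref{thm:diagonal}}\label{sec:diagonal}

We keep the notation of the theorem. Let $A$ act on $R$ through the first factor. Then $R=A\otimes F$ is $A$-semifree, and $\K\otimes_AR=F$.

\begin{proposition}\label{prop:fibre}
The map $\Ext^d_R(A,R)\to\Ext^d_F(\K,F)$, $u\mapsto\K\Lotimes_Au$, is bijective.
\end{proposition}

\begin{proof}
Let $P\to A$ be an $R$-semifree resolution. Both modules are $A$-semifree, so $Q=\K\otimes_AP\to\K$ is an $F$-semifree resolution. Filter $G=\Hom_R(P,R)$ by $G_p=\Hom_R(P,A^{\geq p}\otimes F)$. The filtration is complete, since $A^{\geq p}\otimes F$ vanishes below degree $p$. The quotient
\[
G_p/G_{p+1}=A^p\otimes\Hom_F(Q,F)
\]
has cohomology only in degree $p+d$. So for $p\geq2$, a cocycle of $G_p$ of degree at most $d+1$ can be moved into $G_{p+1}$ by the coboundary of an element of $G_p$. The sum of the successive corrections converges, whence $H^d(G_2)=H^{d+1}(G_2)=0$. As $A^0=\K$ and $A^1=0$, we get $H^d(G)\cong H^d(G/G_2)=\Ext^d_F(\K,F)$.
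\end{proof}

In the next statement $t$ is the exchange on $F\otimes F$, and tensor products over $F$ use the first factor of $F\otimes F$.

\begin{proposition}\label{prop:sign}
Let $v\in\Ext^d_{F\otimes F}(F,F\otimes F)$ be such that $\omega=\K\Lotimes_Fv\in\Ext^d_F(\K,F)$ is nonzero. If $v^t=\lambda v$ with $\lambda\in\K$, then $\lambda=(-1)^d$.
\end{proposition}

\begin{proof}
Let $f\colon P\to F\otimes F$ represent $v$. Put $Q=\K\otimes_FP$, so that $g=\K\otimes_Ff\colon Q\to F$ represents $\omega$. By \eqref{eq:koszul}, the left square of $F\otimes F$-modules below commutes up to $(-1)^d$:
\[
\vcenter{\xymatrix@C=3em{
Q\otimes_FP\ar[r]^-{g\otimes1}\ar[d]_{1\otimes f} & P\ar[d]^{f}\\
Q\otimes F\ar[r]^-{g\otimes1} & F\otimes F
}}
\qquad\qquad
\vcenter{\xymatrix@C=3em{
\K\ar[r]^-{\omega}\ar[d]_{1\otimes\omega} & F\ar[d]^{v}\\
\K\otimes F\ar[r]^-{\omega\otimes1} & F\otimes F.
}}
\]
In the derived category it is the right square, on whose top row $F\otimes F$ acts through multiplication. Indeed, $P\to F$ identifies the top arrows, and $Q\to\K$ identifies the left arrows. Therefore
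\begin{equation}\label{eq:key}
v\circ\omega=(-1)^d\,\omega\otimes\omega
\qquad\text{in }\Ext^{2d}_{F\otimes F}(\K,F\otimes F).
\end{equation}

Apply $t$ to this equation. Since $F$ is commutative, $t^*$ leaves the top arrow $\omega$ unchanged, so $(v\circ\omega)^t=v^t\circ\omega=\lambda\,v\circ\omega$. On the other side, conjugating $g\otimes g\colon Q\otimes Q\to F\otimes F$ by the transpositions multiplies it by $(-1)^d$. Thus $\lambda=(-1)^d$, provided that $\omega\otimes\omega\neq0$.

Under \eqref{eq:dual}, the cocycle $g$ is the chain map $h=g\otimes1\colon Q\otimes_FF^\vee\to F^\vee$ followed by evaluation at $1$. As $\omega\neq0$, the map $h$ is nonzero in cohomology. Tensoring $g\otimes g$ over $F\otimes F$ with $F^\vee\otimes F^\vee$ gives $h\otimes h$, which is nonzero in cohomology by the K\"unneth theorem. So $g\otimes g$ is not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
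By Proposition~\ref{prop:fibre}, $\Ext^d_R(A,R)$ is one-dimensional. Let $u$ be a generator and write $u^t=\lambda u$. The modules $A$ and $R$ are $B$-semifree and $t$ is $B$-linear. Hence $v=\K\Lotimes_Bu$ lies in $\Ext^d_{F\otimes F}(F,F\otimes F)$ and satisfies $v^t=\lambda v$. Moreover $\K\Lotimes_Fv=\K\Lotimes_Au$ is nonzero by Proposition~\ref{prop:fibre}. Proposition~\ref{prop:sign} gives $\lambda=(-1)^d$.
\end{proof}

\end{document}
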